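\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\avg}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\eqn}[1]{eq.~(\ref{#1})}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Beyond the Mean Field; Collapse and Revival of a Spin-Half Particle
in Quantised Polychromatic Light}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Analytic treatments of the multi-frequency Rabi model replace the field by its
mean, or keep only its leading fluctuations. We solve the fully quantised model,
for any number of commensurate modes in coherent states, to every order in the
inverse square root of the photon number $\bar n$. The error is bounded
rigorously up to times of order $\bar n\ln\bar n$. No rotating wave
approximation is made, and the detunings and Rabi frequencies are arbitrary
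apart from a set of measure zero. The leading term is a closed form
superposition of two squeezed states, which run in opposite directions along an
orbit generated by the Floquet quasienergy. It gives the collapse of the Rabi
oscillations and the time and height of each revival. Revivals occur exactly
when the orbit is closed, as it always is for one mode. For two or more
frequencies we prove that, with generic couplings, almost no orbit is closed.
Intense polychromatic light therefore almost never revives the oscillations on
the time scale $\bar n$.
\end{abstract}

\maketitle

The two-level atom in a classical oscillating field dates from 1937
\cite{Rabi}, and since 1965 it has been understood at any field strength in
terms of Floquet states \cite{Shirley}. Quantising the field \cite{JC} changes
the long time behaviour. In a coherent state of $\bar n$ photons the Rabi
oscillations collapse after about $\sqrt{\bar n}$ cycles \cite{Cummings} and
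revive after about $\bar n$ cycles \cite{Eberly}. Gea-Banacloche traced both
effects to a splitting of the field into two components which later meet again
\cite{GB}. This picture was extended, in a quasiclassical approximation, to
include the counter-rotating terms \cite{Finney}.

Much less is known when the light has several colours. Yuen \cite{Yuen} found
analytic expressions for commensurate modes by dressing the spin with one mode
at a time. Those expressions use a mean field approximation, assume that the
highest mode is nearest to resonance, and discard off-resonant terms without an
error bound. The classically driven problem now has exact series solutions
\cite{Giscard,Warnock}, and its emergence from a single quantised mode has been
studied closely \cite{Coleman,Perez}. However, a classical field produces
neither collapse nor revival. Multi-frequency collapses and revivals have been
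computed at particular photon numbers \cite{YuenFoot}, and rigorous multimode
bounds are available for the error of the rotating wave approximation
\cite{Balmaseda}.

Three earlier works are closest to this one. Twyeffort and Armour \cite{TA}
displace a single mode at a constant rate in each Floquet state. This gives the
collapse in closed form but, as they point out, no revival. Engelhardt,
Choudhury and Liu \cite{Engelhardt} relate the photon flux between several
modes, and the resulting decoherence, to derivatives of the quasienergy. Nathan
\emph{et al.} \cite{Nathan} argue semiclassically that the quasienergy of a
driven qubit acts as a Hamiltonian for a slow cavity mode. To our knowledge no
earlier work gives the polychromatic state with a controlled error on the
revival time scale, or decides whether revivals persist at large $\bar n$.

This letter does both for the Hamiltonian
\begin{equation}\label{H}
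H=\hat N+\tfrac12\omega_0\sigma_z+\sigma_x\sum_{j=1}^M g_j(a_j+a_j^\dagger),
\qquad \hat N=\sum_{j=1}^M k_ja_j^\dagger a_j .
\end{equation}
The fundamental frequency is the unit of frequency, $1\le k_1<\dots<k_M$ are
integers, and $\omega_0,g_j>0$. The initial state is
$\psi(0)=\ket{\xi}\ket{\alpha_1,\dots,\alpha_M}$, with any spin state $\xi$. We
put
\begin{equation}\label{scale}
g_j=\sqrt h\,\lambda_j,\qquad \alpha_j=(q_{0j}+ip_{0j})/\sqrt{2h},
\end{equation}
and hold $\lambda_j$ and $x_0=(q_0,p_0)\in\mathbb R^{2M}$ fixed. The only small
parameter is $h\sim1/\bar n$. The Rabi frequencies $\Omega_j=2g_j|\alpha_j|$ do
not depend on $h$ and may be of any size. We first construct the state and bound
its error. We then treat one mode as an example, followed by the general case,
and end with explicit expressions for weak fields. The construction adapts
Gaussian wave packet methods for the Born--Oppenheimer problem
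\cite{Heller,Hagedorn,CR}, with Floquet states in place of electronic states.

The solution is built from the classical problem. Write
$a_j=(\hat q_j+i\hat p_j)/\sqrt2$ and $\hat x=(\hat q,\hat p)$, so that
$[\hat x_\mu,\hat x_\nu]=iJ_{\mu\nu}$ with
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Repeated Greek
indices are summed. In the interaction picture of $\hat N$ the Hamiltonian is
exactly $V(t,\sqrt h\,\hat x)$, where
\begin{equation}\label{V}
V(\theta,x)=\tfrac12\omega_0\sigma_z+f(\theta,x)\sigma_x,\qquad
f=\sqrt2\sum_j\lambda_j(q_j\cos k_j\theta+p_j\sin k_j\theta).
\end{equation}
For a classical point $x$, let $i\partial_\theta U=VU$ with $U(0,x)=1$. The
Dyson series of $U$ in $f$ consists of elementary integrals. Its remainder after
order $n$ is at most $(\theta\sum_j\Omega_j)^{n+1}/(n+1)!$, so it converges at
every field strength, and $U$ is real analytic in $x$. Since
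$U\in\mathrm{SU}(2)$, a quasienergy $0\le\eps\le\frac12$ is defined by
\begin{equation}\label{D}
D(x)=\operatorname{tr}U(2\pi,x)=2\cos2\pi\eps(x).
\end{equation}
Where $|D|<2$ the function $\eps$ is analytic, and $U(2\pi,x)$ has orthonormal
eigenvectors $v_\pm$ with distinct eigenvalues $e^{\mp2\pi i\eps}$. The Floquet
modes $u_\pm=e^{\pm i\eps\theta}U(\theta,x)v_\pm$ are periodic and obey
$(V-i\partial_\theta)u_\pm=\pm\eps u_\pm$.

The field moves on the slow time $s=ht$ along the orbit
\begin{equation}\label{flow}
x'(s)=J\nabla\eps(x(s)),\qquad x(0)=x_0 .
\end{equation}
This flow conserves $\eps$, so a quasienergy gap which is open at $x_0$ stays
open. It also conserves $N(x)=\frac12\sum_jk_j(q_j^2+p_j^2)$. Indeed, the flow
$R_\theta$ of $N$ only shifts the time origin of the drive, which conjugates
$U(2\pi,x)$ and leaves $D$ unchanged. Hence if $|D(x_0)|<2$ the orbit remains
for all $s$ in a compact subset of $\{|D|<2\}$. Three results are proved below.

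(i) If $|D(x_0)|<2$, then for each $r=0,1,2,\dots$ the state $\psi_r$ of
\eqn{ansatz} satisfies
\begin{equation}\label{bound}
\|e^{-iHt}\psi(0)-\psi_r(t)\|\le C_r\,h^{(r+1)/2}e^{C_rht}
\qquad\text{for all } t\ge0,\ 0<h\le1,
\end{equation}
where $C_r$ is independent of $h$ and $t$. The error therefore tends to zero
for $t\le c\,h^{-1}\ln h^{-1}$, with $c>0$ small enough.

(ii) If also $\nabla\eps(x_0)\ne0$, the coherence between the two Floquet states
collapses as in \eqn{collapse}. It revives at times of order $1/h$ if and only
if the orbit of \eqn{flow} is closed, and the revivals are then given by
\eqn{revival}.

(iii) Let $M\ge2$, and fix $\omega_0$, the $k_j$ and
$\lambda_2,\dots,\lambda_M$. For all but countably many $\lambda_1$, almost
every $x_0$ satisfies the hypotheses of (i) and (ii) and has an orbit which is
not closed.

To prove (i) we treat the two branches $E=\pm\eps$ separately, and omit the
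label $\pm$ where possible. Branch $\pm$ follows $x_\pm(s)=x(\pm s)$, which is
the Hamiltonian flow of $E$. It carries the action $S_\pm(s)=S(\pm s)$, where
$S(s)=\int_0^s(\frac12x\cdot\nabla\eps-\eps)\,\dd s'$. Let
$T(x)=\exp[i(p\cdot\hat q-q\cdot\hat p)/\sqrt h]$ be the displacement operator.
We look for a solution in the form
\begin{equation}\label{ansatz}
\psi_r(t)=e^{-i\hat Nt}\sum_\pm e^{iS_\pm(ht)/h}\,T\big(x_\pm(ht)\big)
\sum_{n=0}^rh^{n/2}\chi_n^\pm(t,ht),
\end{equation}
where each $\chi_n^\pm(\theta,s)$ is a spin-field state, $2\pi$-periodic in
$\theta$ and independent of $h$. Along the flow of $E$,
\begin{equation}
T^\dagger\sqrt h\,\hat x\,T=x+\sqrt h\,\hat x,\qquad
iT^\dagger\frac{\dd T}{\dd t}=\sqrt h\,\nabla E\cdot\hat x+\tfrac12x\cdot\nabla E .
\end{equation}
Because $V$ is affine in $x$, the Schr\"odinger equation on one branch becomes,
without approximation,
\begin{equation}\label{exact}
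(K+\sqrt h\,W-ih\partial_s)\chi=0,\qquad
K=V-E-i\partial_\theta,\qquad W=(V_\mu-E_\mu)\hat x_\mu .
\end{equation}
A subscript $\mu$ denotes $\partial/\partial x_\mu$, and all coefficients are
evaluated at $x_\pm(s)$.

Let $\avg{\cdot|\cdot}$ be the spin inner product averaged over one period in
$\theta$. The eigenfunctions of $K$ are $e^{im\theta}u_\pm$, with eigenvalues
$m\pm\eps-E$ and $m\in\mathbb Z$. Zero is thus a simple eigenvalue, separated
from the rest of the spectrum by the constant gap $\min(2\eps,1-2\eps)$. Let
$u(\theta,s)$ be its normalised eigenfunction, with the phase fixed by
$\avg{u|\partial_su}=0$. Let $G$ be the inverse of $K$ on the complement of $u$,
with $Gu=0$. Ordinary perturbation theory gives
\begin{equation}\label{PT}
E_\mu=\avg{u|V_\mu|u},\qquad \partial_su=-G\,x'_\mu V_\mu u,\qquad
E_{\mu\nu}=-2\operatorname{Re}B_{\mu\nu},
\end{equation}
where $B_{\mu\nu}=\avg{u|V_\mu GV_\nu|u}$ is a Hermitian matrix. In particular
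$\avg{u|W|u}=0$. At second order the field feels the quadratic Hamiltonian
\begin{equation}\label{Q}
Q(s)=-\avg{u|WGW|u}=\tfrac12E_{\mu\nu}\hat x_\mu\hat x_\nu+b(s),\qquad
b=\tfrac12J_{\mu\nu}\operatorname{Im}B_{\mu\nu}.
\end{equation}

Order $h^{n/2}$ of \eqn{exact} reads
$K\chi_n=-(W\chi_{n-1}-i\partial_s\chi_{n-2})$, with $\chi_{-1}=\chi_{-2}=0$.
It is solved by the recursion
\begin{subequations}\label{rec}
\begin{align}
\chi_n&=u\,\phi_n(s)+\chi_n^\perp,\qquad
\chi_n^\perp=-G(W\chi_{n-1}-i\partial_s\chi_{n-2}),\label{reca}\\
i\phi_n'&=Q\phi_n-\avg{u|WG(W\chi_n^\perp-i\partial_s\chi_{n-1})
+i\partial_s\chi_n^\perp},\label{recb}\\
\phi_n^\pm(0)&=\bra{u_\pm(0,0)}\Big(\delta_{n0}\ket\xi\ket0
-\chi_n^{+\perp}(0,0)-\chi_n^{-\perp}(0,0)\Big),\label{recc}
\end{align}
\end{subequations}
where $\phi_n$ is a state of the field alone. To see this, note that \eqn{reca}
solves the equation of order $n$ provided its right side is orthogonal to $u$.
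This holds trivially for $n=0$, and for $n=1$ because $\avg{u|W|u}=0$. At order
$n+2$ the condition is $\avg{u|W\chi_{n+1}^\perp}=i\avg{u|\partial_s\chi_n}$,
which becomes \eqn{recb} on inserting \eqn{reca}. The right side of \eqn{recb}
involves only $\phi_n$ and lower orders, so the recursion closes. Finally,
$u_\pm(0,0)$ is an orthonormal spin basis, so \eqn{recc} gives
$\psi_r(0)=\psi(0)$ exactly for every $r$.

Next we bound the terms. Let $\hat n=\sum_ja_j^\dagger a_j$. We claim that for
all integers $l_1,l_2,l_3\ge0$ there is a constant $C$ with
\begin{equation}\label{growth}
\sup_\theta\|(1+\hat n)^{l_1}\partial_\theta^{l_2}\partial_s^{l_3}\chi_n\|
\le Ce^{Cs}.
\end{equation}
The orbit stays in a compact set on which the gap is fixed. There $G$ depends
smoothly on $x$ as a bounded operator on each periodic Sobolev space. By
\eqn{flow} and \eqn{PT}, all derivatives of $u$, $G$ and the coefficients of $W$
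and $Q$ are then bounded uniformly in $s$. So each operation in \eqn{reca}, and
in the source term of \eqn{recb}, preserves bounds of the form (\ref{growth}).
The propagator of $Q$ from $s'$ to $s$ maps $\hat x$ linearly, by a matrix of
norm at most $e^{C|s-s'|}$. It therefore increases
$\|(1+\hat n)^{l_1}\phi\|$ by at most a factor $C'e^{C'|s-s'|}$. Duhamel's
formula now bounds $\phi_n$, and \eqn{recb} bounds its $s$ derivatives. This
proves \eqn{growth} by induction on $n$.

If the series is cut at order $m$, the left side of \eqn{exact} equals
\begin{equation}
h^{(m+1)/2}(W\chi_m-i\partial_s\chi_{m-1})-ih^{(m+2)/2}\partial_s\chi_m .
\end{equation}
Hence $\|(i\partial_t-H)\psi_m\|\le Ch^{(m+1)/2}e^{Cht}$. The coupling is
infinitesimally bounded relative to $\hat N$, so $H$ is self-adjoint on the
domain of $\hat N$, which contains $\psi_m(t)$. Unitarity and integration over
time give $\|e^{-iHt}\psi(0)-\psi_m\|\le Ch^{(m-1)/2}e^{Cht}$. Take $m=r+2$. By
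\eqn{growth} the last two terms of $\psi_{r+2}$ are
$O(h^{(r+1)/2}e^{Cht})$ and may be dropped, which proves (i).

The proof is unchanged if $\ket0$ in \eqn{recc} is replaced by a fixed number
state or squeezed vacuum. It also applies to the polychromatic Jaynes--Cummings
model, since it uses only that $V$ is Hermitian, traceless, affine in $x$ and
obeys $V(\theta+\theta',x)=V(\theta,R_{\theta'}x)$.

The leading term has a closed form. Let $F(s)=\partial x(s)/\partial x_0$, and
define $M\times M$ matrices $Z_1,Z_2$ by
$\left(\begin{smallmatrix}Z_1\\Z_2\end{smallmatrix}\right)
=F(\pm s)\left(\begin{smallmatrix}1\\i\end{smallmatrix}\right)$. The vacuum
evolves under $Q$ into the squeezed state \cite{Heller,Hagedorn}
\begin{equation}
\varphi_\pm(\zeta)=\pi^{-M/4}(\det Z_1)^{-1/2}
\exp\Big(\tfrac i2\,\zeta\cdot Z_2Z_1^{-1}\zeta-i\int_0^sb_\pm\,\dd s'\Big),
\end{equation}
where $\zeta$ is the eigenvalue of $\hat q$ and the square root is continuous in
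$s$. Its covariance matrix is $\frac12F(\pm s)F(\pm s)^{\mathrm T}$. With
$c_\pm=\langle u_\pm(0,0)|\xi\rangle$,
\begin{equation}\label{psi0}
\psi_0(t)=e^{-i\hat Nt}\sum_\pm c_\pm\ket{u_\pm(t,ht)}\ket{\Phi_\pm},\qquad
\ket{\Phi_\pm}=e^{iS_\pm/h}\,T(x_\pm)\ket{\varphi_\pm}.
\end{equation}
By (i) the excitation probability is
\begin{equation}\label{Pe}
P_e(t)=\sum_\pm|c_\pm|^2|\langle\uparrow|u_\pm\rangle|^2
+2\operatorname{Re}\big[c_+c_-^*\langle\uparrow|u_+\rangle
\langle u_-|\uparrow\rangle\,\mathcal C(t)\big]+O(\sqrt h\,e^{Cht}).
\end{equation}
The first term describes the motion within each Floquet state. The Rabi
oscillations are carried by the coherence
$\mathcal C=\langle\Phi_-|\Phi_+\rangle$.

To prove (ii), put $\delta(s)=x(s)-x(-s)$. The overlap of two Gaussian Wigner
functions gives
\begin{equation}\label{modC}
|\mathcal C|=(\det\Gamma)^{-1/4}
\exp\Big(-\frac{\delta\cdot\Gamma^{-1}\delta}{4h}\Big),\qquad
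\Gamma=\tfrac12\sum_\pm F(\pm s)F(\pm s)^{\mathrm T}.
\end{equation}
For the phase we use
$T(x_-)^\dagger T(x_+)=e^{ix_-\cdot Jx_+/2h}\,T(\delta)$. Both $\varphi_\pm$ are
centred Gaussians, so
\begin{equation}
\mathcal C=\rho(s)\,e^{[i\Theta(s)-\Lambda_s(\delta)]/h},\qquad
\Theta=S(s)-S(-s)+\tfrac12x(-s)\cdot Jx(s).
\end{equation}
Here $\rho=\langle\varphi_-|\varphi_+\rangle$ and the quadratic form $\Lambda_s$
are smooth in $s$ and independent of $h$, with $\rho(0)=1$ and
$\Lambda_0(\delta)=|\delta|^2/4$. The functions $\Theta$ and $\delta$ are odd,
and differentiation at $s=0$ gives $\Theta=-2\eps s+O(s^3)$ and
$\delta=2sJ\nabla\eps+O(s^3)$.

Suppose that $\nabla\eps(x_0)\neq0$ and that $\delta\ne0$ for $0<s\le s_1$. Then
$\operatorname{Re}\Lambda_s(\delta)\ge cs^2$ on this interval, for some $c>0$.
Replacing $\rho$ by $1$ and the exponent by its quadratic Taylor polynomial
costs at most $C(s+s^3/h)e^{-cs^2/h}$, which is $O(\sqrt h)$. Therefore,
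uniformly for $0\le t\le s_1/h$,
\begin{equation}\label{collapse}
\mathcal C(t)=e^{-2i\eps t-\gamma^2t^2}+O(\sqrt h),\qquad
\gamma^2=h|\nabla\eps|^2=2\sum_jg_j^2|d_j|^2 .
\end{equation}
The last form follows from \eqn{PT}, with
$d_j=\avg{u_+|\sigma_xe^{-ik_j\theta}|u_+}$ evaluated at $x_0$.

Now $\delta(s)=0$ if and only if $x(2s)=x_0$. If the orbit is not closed,
\eqn{collapse} holds for every fixed $s_1$ and there is no revival. If it is
closed with least period $L$, then $\delta$ vanishes precisely at
$s=\ell L/2$ for integer $\ell$. At these times $F(s)=F(-s)F(\ell L)$ and
$\det F(-s)=1$, so \eqn{modC} gives
\begin{equation}\label{revival}
t_\ell=\frac{\ell L}{2h},\qquad
|\mathcal C(t_\ell)|=
\Big[\det\tfrac12\big(1+F(\ell L)F(\ell L)^{\mathrm T}\big)\Big]^{-1/4}.
\end{equation}
These heights are positive and independent of $h$. At any other fixed $s>0$,
$|\mathcal C|$ is exponentially small in $1/h$. This proves (ii).

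The earlier approximations can be located within this result. A mean field
treatment has $\mathcal C=e^{-2i\eps t}$, so even when the classical problem is
solved exactly it misses the coherence by order one at
$t\sim1/\gamma\propto\sqrt{\bar n}$. The approximation of Ref.~\cite{TA}
corresponds to replacing the orbit by its tangent line and omitting $Q$. It
yields the Gaussian in \eqn{collapse} for $M=1$, but a straight line cannot
close.

As an example take $M=1$. Then $\eps$ depends only on $I=|x|^2/2=h\bar n$, with
$\bar n=|\alpha|^2$. The orbit is a circle of period $L=2\pi/|\partial_I\eps|$,
and $F(\ell L)$ is a shear of strength $2\ell LI\,\partial_I^2\eps$. Equation
(\ref{revival}) becomes
\begin{equation}\label{one}
t_\ell=\frac{\pi\ell}{|\partial_{\bar n}\eps|},\qquad
|\mathcal C(t_\ell)|=\bigg[1+\Big(\frac{2\pi\ell\,\bar n\,
\partial_{\bar n}^2\eps}{\partial_{\bar n}\eps}\Big)^2\bigg]^{-1/4}.
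\end{equation}
The times are those expected from the quasiclassical picture \cite{GB,Finney}.
Here they come with their heights and an error bound, at any drive strength. As
a check, the resonant Jaynes--Cummings model has
$\eps=\text{const}\pm g\sqrt{\bar n}$. Then $\gamma^2=g^2/2$,
$t_\ell=2\pi\ell\sqrt{\bar n}/g$, and the heights are
$(1+\pi^2\ell^2)^{-1/4}$, in agreement with Refs.~\cite{Cummings,Eberly}.

We now turn to $M\ge2$ and prove (iii) for \eqn{H}. The idea is that a set of
closed orbits of positive measure forces a whole level surface of $D$ to be
periodic, and this imposes an arithmetic condition on the couplings. Introduce
$y_j=\lambda_j(q_j+ip_j)$ and $w_j=\lambda_j^{-2}$. As a function of $y$, $D$
does not depend on the couplings. On $\{|D|<2\}$ the orbits of \eqn{flow} are
those of the Hamiltonian vector field $X$ of $D$. Its flow $\Psi_\tau$ is
analytic, and is complete because it conserves $N$.

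First we show that $D\to2$ as $|y|\to\infty$. Let
$\beta(\theta)=\int_0^\theta f$, so that $\beta(2\pi)=0$. In the frame
$e^{-i\beta\sigma_x}$ the Hamiltonian is
$\tilde V=\frac12\omega_0\sigma_ze^{-2i\beta\sigma_x}$. The functions $f/|y|$
form a compact family of non-zero trigonometric polynomials. Hence the measure
of the set where $|f|<\kappa|y|$ tends to zero with $\kappa$, uniformly in $y$.
The rest of $[0,2\pi]$ consists of at most $4k_M+1$ intervals, and on each of
them integration by parts gives $\int e^{\pm2i\beta}=O(\kappa^{-2}|y|^{-1})$.
Thus $\sup_\theta\|\int_0^\theta\tilde V\|\to0$. Integrating the Schr\"odinger
equation by parts then gives
$\|U(2\pi)-1\|\le(1+\pi\omega_0)\sup_\theta\|\int_0^\theta\tilde V\|\to0$.

It follows that every level set of $D$ below $2$ is compact. Moreover $D$ is not
constant. Otherwise $U(2\pi,x)=1$ for all $x$, and $x=0$ shows that $\omega_0$
is an even integer. Excite only the first mode. If $\omega_0=k_1$, the first
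order term of the Dyson series is non-zero. If not, the second order term is a
non-zero multiple of $\Omega_1^2\omega_0\sigma_z/(\omega_0^2-k_1^2)$. Either
case is a contradiction. Since $D$ is analytic, the sets $\{|D|=2\}$ and
$\{\nabla D=0\}$ have measure zero, so almost every $x_0$ satisfies the
hypotheses of (i) and (ii).

By Sard's theorem we can fix a countable dense set of regular values of $D$ in
$(-2,2)$. The connected components of these levels form a countable family of
compact analytic hypersurfaces $\mathcal S$. In the variables $y$ this family is
independent of $w$. Suppose that, for some $w$, the points of $\{|D|<2\}$ on
non-constant closed orbits do not form a null set. We show that $\Psi_\tau$ is
then the identity on some $\mathcal S$, for some $\tau>0$.

Let $\Psi_{\tau_*}(x_*)=x_*$, with $\tau_*>0$, $|D(x_*)|<2$ and $X(x_*)\ne0$. By
the implicit function theorem, the solutions of
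$X(x_*)\cdot(\Psi_\tau(x)-x)=0$ near $(x_*,\tau_*)$ form the graph of an
analytic function $\tau(x)>0$ on a ball. We take the ball small enough that
$X\ne0$ and $|D|<2$ on it. Countably many of these neighbourhoods cover all such
pairs $(x_*,\tau_*)$. On one of the balls, therefore, the analytic map
$\Psi_{\tau(x)}(x)-x$ vanishes on a set of positive measure, and so vanishes
identically. Differentiation gives $\dd\Psi_\tau=1-X\otimes\dd\tau$. This map
preserves $\varpi=\sum_j\dd q_j\wedge\dd p_j$, which forces
$\dd\tau\wedge\dd D=0$; this is the period--energy relation of
Ref.~\cite{Gordon}. So $\tau$ is locally constant on the levels of $D$. The ball
meets one of the chosen levels, so for a fixed $\tau$ the map $\Psi_\tau$ is the
identity on an open piece of some $\mathcal S$. By analyticity it is the
identity on all of $\mathcal S$.

The field $Y=\tau X$ now generates a circle action of period one on
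$\mathcal S$, without fixed points. We compute the volume enclosed by
$\mathcal S$ from this action, following an idea of Weinstein \cite{Weinstein}
(see also \cite{Geiges,BK}). Let
$\eta_0=\frac12\sum_j(q_j\dd p_j-p_j\dd q_j)$, and let $\bar\eta$ be its average
over the action on $\mathcal S$. On $\mathcal S$ we have $\iota_Y\varpi=0$ and
$\dd\bar\eta=\varpi$. Cartan's formula then shows that $A=\bar\eta(Y)$ is
constant. It equals $\oint\eta_0$ along any orbit of $Y$, followed for unit
time.

Let $N_*>0$ be the maximum of $N$ on $\mathcal S$. The flow $R_\theta$ preserves
both $\mathcal S$ and $N$, so the maximum is attained along a whole orbit of
$R_\theta$. There $\dd N$ is a non-zero multiple of $\dd D$, so this circle is
also an orbit of $Y$. Following $R_\theta$ for $0\le\theta\le2\pi$ gives
$\oint\eta_0=-2\pi N_*$. The two loops each cover the circle a whole number of
times, so $A$ is a non-zero rational multiple of $2\pi N_*$. Put
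$\eta=\bar\eta/A$, and let $v_{\mathcal S}$ be the volume enclosed by
$\mathcal S$ in the variables $y$. Averaging does not change the integral of
$\eta_0\wedge\varpi^{M-1}$, so Stokes' theorem gives
\begin{equation}\label{vol}
A^M\mathcal E=\int_{\mathcal S}\eta_0\wedge\varpi^{M-1}
=M!\,v_{\mathcal S}\prod_jw_j,\qquad
\mathcal E=\int_{\mathcal S}\eta\wedge(\dd\eta)^{M-1}.
\end{equation}

The number $\mathcal E$ is, up to sign, the Euler number of the action, and it
is rational. We include the short proof of this standard fact. $\mathcal E$ is
the same for every invariant one-form with $\eta(Y)=1$. Indeed, its variation is
$M\int\dot\eta\wedge(\dd\eta)^{M-1}$, and this top degree integrand vanishes
because $\iota_Y$ annihilates it. Say that a complex function has weight $m$ if
the action for time $\vartheta$ multiplies it by $e^{2\pi im\vartheta}$. At a
point whose stabiliser has order $m$, averaging produces a smooth function of
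weight $m$ which is non-zero there. By compactness, and after taking powers,
there are finitely many functions of one weight $m\ge1$ with no common zero.
Since $\dim\mathcal S<2M$, Sard's theorem shows that $M$ generic linear
combinations of them still have no common zero. After normalisation they define
a map $\Xi:\mathcal S\to S^{2M-1}\subset\mathbb C^M$ of weight $m$. The form
$\eta_1=\operatorname{Im}(\bar z\cdot\dd z)/2\pi$ on the sphere has
$\int\eta_1\wedge(\dd\eta_1)^{M-1}=1$. Choosing $\eta=\Xi^*\eta_1/m$ gives
$\mathcal E=m^{-M}\deg\Xi\in\mathbb Q$.

Equation (\ref{vol}) therefore implies
\begin{equation}\label{arith}
N_*=\max_{y\in\mathcal S}\ \tfrac12\sum_jw_jk_j|y_j|^2
=\Big(c\prod_jw_j\Big)^{1/M},\qquad
0<c\in\pi^{-M}v_{\mathcal S}\,\mathbb Q .
\end{equation}
Fix $w_2,\dots,w_M$, $\mathcal S$ and $c$. The maximum is a convex function of
$w_1$, being a maximum of affine functions. The right side is strictly concave
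in $w_1$ because $M\ge2$. So \eqn{arith} has at most two solutions $w_1$. There
are countably many pairs $(\mathcal S,c)$, and hence countably many exceptional
$\lambda_1$. This proves (iii).

For the couplings and initial states covered by (iii), the Gaussian law
(\ref{collapse}) holds up to any fixed multiple of $\bar n$. Special closed
orbits do exist. For instance, the plane in which only mode $M$ is excited is
the fixed set of $R_{2\pi/k_M}$, so it is invariant and its orbits are circles.
Equation (\ref{modC}) also shows that a near return produces a partial revival
as long as $\delta\cdot\Gamma^{-1}\delta\lesssim h$. Thus (iii) does not
conflict with revivals computed at finite photon number \cite{YuenFoot}, and
\eqn{modC} describes how such near returns fade as $\bar n$ grows.

For weak fields the classical input is elementary. Let any one mode, labelled
$*$, be near resonance. Suppose that $\Omega=\max_j\Omega_j$ is small, that
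$\Omega_*$ is comparable to $\Omega$, and that
$\Delta=\omega_0-k_*=O(\Omega)$. In the frame rotating at $k_*$ the Hamiltonian
$\sum_mH_me^{im\theta}$ is of order $\Omega$. Its quasienergies are the
eigenvalues of $H_0+\sum_{m>0}[H_m,H_{-m}]/m+O(\Omega^3)$ \cite{Eckardt}. The
coefficient of $\sigma_+$ has harmonics $k_*\pm k_j$ of modulus $\Omega_j/2$.
Hence $D=2(-1)^{k_*}\cos\pi\nu$, where
\begin{equation}
\nu=\sqrt{\tilde\Delta^2+\Omega_*^2}+O(\Omega^3),\qquad
\tilde\Delta=\Delta+\sum_j\mu_j\Omega_j^2,
\end{equation}
with $\mu_*=1/(4k_*)$ and $\mu_j=k_*/(k_*^2-k_j^2)$ for $j\ne*$. The remainder
in the effective Hamiltonian is analytic in the complex amplitudes, so its
gradient is $O(\Omega^2)$. The collapse rate in \eqn{collapse} is then fixed by
\begin{equation}
|d_j|=\frac{\Omega_j}{2\nu}\,\big|\delta_{j*}+2\mu_j\tilde\Delta\big|+O(\Omega^2).
\end{equation}
The resonant mode dephases the spin through fluctuations of its Rabi frequency,
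and the other modes through fluctuations of their light shifts.

In summary, the quantised polychromatic Rabi model has been solved to all orders
in $\bar n^{-1/2}$, with an error bound which extends beyond the revival time.
The solution needs no mean field, rotating wave or weak field approximation. It
shows that revivals at large photon number are the rule for one colour and the
exception for several. The expansion is asymptotic, and we have not evaluated
the constants $C_r$, whose bounds deteriorate as the quasienergy gap closes.
Exactly degenerate quasienergies, incommensurate frequencies and times beyond
$\bar n\ln\bar n$ are not covered.

\end{document}
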